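# Three congruent rescalings force a continuous function to be affine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balka and Elekes asked whether every continuous horizontally rigid function on $\mathbb R^n$ is affine, and how many scales are needed to force this conclusion. We answer both questions in every dimension. If $f:\mathbb R^n\to\mathbb R$ is continuous and the graphs of $x\mapsto f(cx)$ are congruent for three distinct values of $c>0$, then $f$ is affine. Two values do not suffice. As a by-product, we classify the continuous vertically rigid functions in every dimension.

## 1. Introduction

Write $\Gamma(f)$ for the graph of $f$. Two subsets of a Euclidean space are *congruent* if an isometry of the space carries one onto the other.

A function $f:\mathbb R^n\to\mathbb R$ is *horizontally rigid for* $C\subset(0,\infty)$ if $\Gamma(f(c\,\cdot))$ is congruent to $\Gamma(f)$ for every $c\in C$. It is *horizontally rigid* if this holds with $C=(0,\infty)$. *Vertical rigidity* is defined in the same way, with $cf$ in place of $f(c\,\cdot)$. Both notions go back to Cain, Clark and Rose [4].

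### Previous results

To my knowledge, the best previous results on continuous horizontally rigid functions are the following.

* For $n=1$, Richter [6] proved that $f$ is affine as soon as $C$ contains two numbers different from $1$.
* For $n=2$, Balka and Elekes [3] proved that $f$ is affine if $C\cap(r,\infty)$ is uncountable for every $r$.
* For arbitrary $n$, if the congruence for some $c\ne1$ is a translation, then $f$ is constant. This is due to Richter; see [3, Section 3].

In [3, Section 6], Balka and Elekes ask whether every continuous horizontally rigid function of more than two variables is affine, and call this "the most intriguing problem". They also ask whether, for $n=2$, it is enough that $C$ be uncountable, or generate a dense subgroup, or merely contain two numbers different from $1$.

### New results

All these questions have a positive answer.

**Theorem A.** *Let $n\ge1$ and let $f:\mathbb R^n\to\mathbb R$ be continuous. If the graphs $\Gamma(f(c\,\cdot))$ are mutually congruent for three distinct values of $c>0$, then $f$ is affine.*

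*In particular, if $|C\setminus\{1\}|\ge2$, then a continuous function is horizontally rigid for $C$ if and only if it is affine.*

For $n\ge3$ this is new even when $C=(0,\infty)$. For $n=2$ it replaces uncountably many scales by three.

The number three is optimal in every dimension, by the familiar example of a wedge (compare [1, Section 7]). Given $c\neq1$, choose $0<a<b$ with $abc=1$ and put $f(x)=\max(ax_1,bx_1)$. The graphs of $f$ and $f(c\,\cdot)$ each consist of two half-hyperplanes. Their dihedral angles agree, because
$$\frac{b-a}{1+ab}=\frac{cb-ca}{1+c^2ab}.$$

The same tools handle vertical rigidity. Continuous vertically rigid functions were classified for $n=1$ in [1] and for $n=2$ in [2], where the case $n\ge3$ was left open.

**Theorem B.** *For a continuous $f:\mathbb R^n\to\mathbb R$ the following are equivalent.*

1. *$f$ is vertically rigid.*
2. *The graphs $\Gamma(cf)$ are mutually congruent for uncountably many $c>0$.*
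3. *Either $f$ is affine, or, after an isometric change of variables,*
$$f(x,y,w)=a+e^{\kappa x}\,s(e^{x\Omega}y)+\langle d,w\rangle,\qquad (x,y,w)\in\mathbb R\times\mathbb R^p\times\mathbb R^q .$$
*Here $p,q\ge0$, $p+q=n-1$, $a\in\mathbb R$, $\kappa\ne0$, $d\in\mathbb R^q$, the matrix $\Omega$ is skew-symmetric, and $s:\mathbb R^p\to\mathbb R$ is continuous.*

The twist $\Omega$ can be nonzero only when $n\ge3$. An example is $e^x(y_1\cos x+y_2\sin x)$.

### Method

We start from the key idea of Balka and Elekes [2]. The set of directions of the chords of a graph does not see translations. A rescaling stretches this set, whereas a congruence only moves it by an orthogonal map. They also observed that its upper boundary is convex, and they determined its possible shapes on the two-dimensional sphere.

We encode that upper boundary as a convex cone and replace the case analysis by a dimension-free statement, Proposition 3. If a pointed cone is congruent both to a stretching and to a compression of itself along one of its rays, then it contains an invariant orthant having that ray as an edge. The proof rests on an extreme-point argument, Lemma 2, which is a deterministic analogue of the "purification or dark subspace" alternative of Maassen and Kümmerer [5].

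No result of the cited papers is needed in the proofs. We use two standard facts of finite-dimensional convexity: a compact convex set is the convex hull of its extreme points, and a closed convex cone $K$ that is *pointed* ($K\cap-K=\{0\}$) is generated by its extreme rays. For Theorem B we also use the fact that a closed subgroup of a Lie group is a Lie subgroup.

## 2. Removing cylindrical directions

A *symmetry* of a set $X$ in a Euclidean space is an invertible affine map $\gamma$ with $\gamma X=X$. If $X$ is closed, its symmetries form a closed subgroup of the affine group. Define the linear subspace
$$W(X)=\{w: X+tw=X\text{ for all }t\in\mathbb R\}.$$

A continuous function $g$ on a Euclidean space $H$ is *reduced* if $W(\Gamma(g))=\{0\}$. This property is preserved by translating the graph and by rescaling it horizontally or vertically. If $H\ne\{0\}$, a reduced function is not constant.

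**Lemma 1.**

(a) *For every continuous $f:\mathbb R^n\to\mathbb R$ there are an orthogonal decomposition $\mathbb R^n=H\oplus Y$, a vector $d\in Y$ and a reduced function $g:H\to\mathbb R$ such that*
$$f(x+y)=g(x)+\langle d,y\rangle\qquad(x\in H,\ y\in Y).\tag{1}$$
*If $f$ is not affine, then $H\ne\{0\}$.*

(b) *The graph of any function of the form (1), with $g$ reduced or not, is congruent to*
$$\Gamma\Big(g\big/\sqrt{1+|d|^2}\Big)\times Y .$$

(c) *If $u_1,u_2:H\to\mathbb R$ are reduced and $\Gamma(u_1)\times Y$ is congruent to $\Gamma(u_2)\times Y$, then $\Gamma(u_1)$ is congruent to $\Gamma(u_2)$.*

*Proof.* (a) The space $W(\Gamma(f))$ contains no nonzero vertical vector. It therefore equals $\{(y,\langle d,y\rangle):y\in Y\}$ for some subspace $Y$ and some $d\in Y$. Put $H=Y^\perp$ and $g=f|_H$. Then (1) holds. By (1), every $(v,s)\in W(\Gamma(g))$ lies in $W(\Gamma(f))$. Hence $v\in H\cap Y=\{0\}$ and $s=0$, so $g$ is reduced. If $H=\{0\}$, then (1) says that $f$ is affine.

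(b) Let $\nu=(-d,1)/\sqrt{1+|d|^2}$, a unit vector in $Y\times\mathbb R$. The graph consists of the pairs $(x,\omega)\in H\times(Y\times\mathbb R)$ with
$$\langle\omega,\nu\rangle=g(x)\big/\sqrt{1+|d|^2}.$$
Apply an orthogonal map of $Y\times\mathbb R$ taking $\nu$ to $(0,1)$.

(c) We have $W(\Gamma(u_i)\times Y)=\{0\}\times Y$ for $i=1,2$. The linear part of a congruence therefore preserves this subspace and its orthogonal complement $H\times\mathbb R$. The induced isometry of $H\times\mathbb R$ maps $\Gamma(u_1)$ onto $\Gamma(u_2)$. ∎

With $d$ as in (1), we write
$$m(c)=\sqrt{1+c^2|d|^2},\qquad \rho(c)=\frac{c}{m(c)}\qquad(c>0).\tag{2}$$
The function $m$ is nondecreasing and $\rho$ is strictly increasing.

## 3. Stretching a convex cone

Let $V$ be a finite-dimensional Euclidean space and let $\mathbf e\in V$ be a unit vector. For $\lambda>0$, the stretch by $\lambda$ along $\mathbf e$ is
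$$D_\lambda=I+(\lambda-1)\mathbf e\mathbf e^T .$$
Fix orthogonal maps $O_-,O_+$ and positive numbers $\lambda_-,\lambda_+$ lying strictly on opposite sides of $1$. We use the following notation.

* $A_\pm=O_\pm D_{\lambda_\pm}$, and $\Lambda$ is the group generated by $A_-$ and $A_+$.
* $\Sigma$ is the closure of $\{A/\|A\|:A\in\Lambda\}$, where $\|A\|^2=\operatorname{tr}A^TA$.
* $E$ is the smallest subspace that contains $\mathbf e$ and is invariant under $O_-$ and $O_+$.
* $F=E^\perp$, and $P_E$ is the orthogonal projection onto $E$.

Both $E$ and $F$ are invariant under $O_\pm$ and under every $D_\lambda$. Hence they are invariant under all elements of $\Lambda$ and of $\Sigma$. On $F$ we have $A_\pm=O_\pm$. Moreover,
$$\text{every subspace }N\subset\mathbf e^\perp\text{ invariant under }A_-\text{ and }A_+\text{ lies in }F.\tag{3}$$
Indeed, $A_\pm=O_\pm$ on $N$. So $N^\perp$ is invariant under $O_\pm$ and contains $\mathbf e$, which gives $E\subset N^\perp$.

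**Lemma 2.** *There are finitely many nonzero vectors $a_j,\xi_j\in E$ such that*
$$a_j\xi_j^T\in\Sigma\quad\text{for all }j,\qquad\text{and}\qquad P_E=\sum_j\xi_j\xi_j^T .$$

*Proof.* Choose $\theta\in(0,1)$ with $\theta\lambda_-^2+(1-\theta)\lambda_+^2=1$. Since $A_\pm^TA_\pm=I+(\lambda_\pm^2-1)\mathbf e\mathbf e^T$, we have
$$\theta A_-^TA_-+(1-\theta)A_+^TA_+=I.\tag{4}$$

The set $\mathcal M=\{T^TT:T\in\Sigma\}$ is compact and consists of operators of trace one. Its convex hull is compact, and every extreme point of the hull belongs to $\mathcal M$.

*Claim. If $T\in\Sigma$ has rank at least two and $M=T^TT$ is an extreme point of $\operatorname{conv}\mathcal M$, then $T$ vanishes on $E$.*

Let $\mathcal T=\{S\in\Sigma:S^TS=M\}$ and take any $S\in\mathcal T$. The operators $S_\pm=A_\pm S/\|A_\pm S\|$ belong to $\Sigma$. By (4),
$$M=\theta\|A_-S\|^2\,S_-^TS_-+(1-\theta)\|A_+S\|^2\,S_+^TS_+ .$$
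The two coefficients are positive, and taking traces shows that their sum is one. Since $M$ is extreme, $S_\pm\in\mathcal T$.

The equation $S_+^TS_+=M$ can be rewritten as
$$\big(\|A_+S\|^2-1\big)M=(\lambda_+^2-1)\,(S^T\mathbf e)(S^T\mathbf e)^T .$$
The right side has rank at most one, while $M$ has rank at least two. Hence both sides vanish. Thus $S^T\mathbf e=0$, that is, the range of $S$ lies in $\mathbf e^\perp$.

Let $N$ be the span of the ranges of all $S\in\mathcal T$. We have shown that $N\subset\mathbf e^\perp$ and $A_\pm N\subset N$. By (3), $N\subset F$. Therefore $TE\subset E\cap F=\{0\}$, which proves the claim.

Now $I/\dim V$ belongs to $\mathcal M$. So we can write $I=\sum_jt_jT_j^TT_j$ as a finite sum, with $t_j>0$, $T_j\in\Sigma$ and each $T_j^TT_j$ extreme. Multiply on the right by $P_E$ and discard the terms with $T_jP_E=0$.

By the claim, each remaining $T_j$ has rank one. It preserves $E$ and $F$ and is nonzero on $E$, so it vanishes on $F$ and has range in $E$. Thus $T_j=a_j\xi_j^T$ with $a_j,\xi_j\in E\setminus\{0\}$. We may normalise this factorisation so that $t_j|a_j|^2=1$. Then $t_jT_j^TT_jP_E=\xi_j\xi_j^T$, and the lemma follows. ∎

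**Proposition 3.** *Suppose that $A_-K=A_+K=K$ for some pointed closed convex cone $K$ containing $\mathbf e$. Then $K\cap E$ is the cone generated by an orthonormal basis $\mathbf e_1=\mathbf e,\mathbf e_2,\dots,\mathbf e_k$ of $E$. The group $\Lambda$ permutes the lines $\mathbb R\mathbf e_i$ transitively.*

*Proof.* Put $K_E=K\cap E$. Note that every element of $\Sigma$ maps $K$ into $K$.

Take $a_j,\xi_j$ from Lemma 2. For all $x\in K$ we have $\langle\xi_j,x\rangle a_j\in K$. Since $K$ is pointed, $\langle\xi_j,\cdot\rangle$ does not take both signs on $K$. Therefore
$$\langle x,y\rangle=\sum_j\langle\xi_j,x\rangle\langle\xi_j,y\rangle\ge0\qquad(x,y\in K_E).\tag{5}$$

Next apply Lemma 2 to the operators $(A_\pm^T)^{-1}=O_\pm D_{1/\lambda_\pm}$. They define the same space $E$, and they generate the group $\{A^T:A\in\Lambda\}$. After transposing, we obtain nonzero $b_l,v_l\in E$ with
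$$v_lb_l^T\in\Sigma,\qquad P_E=\sum_lv_lv_l^T .$$

The span of $K$ is invariant under $A_\pm$. It contains $\mathbf e$, so it is also invariant under every $D_\lambda$, and hence under $O_\pm$. Thus $E\subset\operatorname{span}K$. For each $l$ there is therefore an $x\in K$ with $\langle b_l,x\rangle\ne0$, and then $\langle b_l,x\rangle v_l\in K$. Changing the signs of $v_l$ and $b_l$ if necessary, we may assume that $v_l\in K_E$. In particular, $K_E$ spans $E$.

Let $x$ generate an extreme ray of $K_E$. We have
$$x=\sum_l\langle v_l,x\rangle v_l ,$$
and the coefficients are nonnegative by (5). By extremality, every $v_l$ is either orthogonal to $x$ or a positive multiple of $x$. Since $x\neq0$, the second case occurs for some $l$. So every extreme ray is generated by some $v_l$, and distinct extreme rays are orthogonal. Hence $K_E$ is generated by an orthonormal basis $\mathbf e_1,\dots,\mathbf e_k$ of $E$.

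The group $\Lambda$ preserves $K_E$, so it permutes the extreme rays. For $i\ne j$ this gives
$$0=\langle A_+\mathbf e_i,A_+\mathbf e_j\rangle=(\lambda_+^2-1)\langle\mathbf e,\mathbf e_i\rangle\langle\mathbf e,\mathbf e_j\rangle .$$
Thus the unit vector $\mathbf e\in K_E$ has only one nonzero coordinate, and we may assume $\mathbf e=\mathbf e_1$.

Finally, a $\Lambda$-orbit of lines $\mathbb R\mathbf e_i$ not containing $\mathbb R\mathbf e_1$ would span a nonzero invariant subspace of $E\cap\mathbf e^\perp$. This is impossible by (3). ∎

We now apply this to the chord directions of a graph.

**Corollary 4.** *Let $u:H\to\mathbb R$ be reduced, let $V=H\times\mathbb R$, and let $\mathbf e=(0,1)$. Suppose that $\Gamma(u)$ has symmetries whose linear parts are positive multiples of $A_-$ and of $A_+$. Then $E$ has an orthonormal basis $\mathbf e_1=\mathbf e,\dots,\mathbf e_k$ such that $\Lambda$ permutes the lines $\mathbb R\mathbf e_i$ transitively.*

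*Proof.* Let $P=\{(x,z):z\ge u(x)\}$ be the epigraph of $u$, and put
$$\begin{aligned}K&=\{w\in V:P+tw\subset P\text{ for all }t\ge0\}\\&=\{(v,s):u(x+tv)-u(x)\le ts\text{ for all }x\in H,\ t\ge0\}.\end{aligned}$$
This is the cone of vectors lying on or above all chord directions. It is closed and convex, and it contains $\mathbf e$. The corresponding cone of the hypograph is $-K$. Also $K\cap-K=W(\Gamma(u))=\{0\}$.

A symmetry of $\Gamma(u)$ preserves or interchanges the two components of $V\setminus\Gamma(u)$. Hence each of $A_-,A_+$ maps $K$ onto $K$ or onto $-K$. Changing the sign of $O_-$ or of $O_+$ affects neither $E$ nor the action on lines. So we may assume $A_\pm K=K$ and apply Proposition 3. ∎

## 4. Proof of Theorem A

Affine functions are clearly horizontally rigid. Suppose, for a contradiction, that $f$ is continuous and not affine, and that its horizontal rescalings by $c_-<c_0<c_+$ have congruent graphs.

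Write $f$ as in (1), with $g$ reduced and $H\ne\{0\}$. Then $f(c(x+y))=g(cx)+\langle cd,y\rangle$. By Lemma 1(b) and (c), the three reduced functions
$$g_c(x)=\frac{g(cx)}{m(c)},\qquad c\in\{c_-,c_0,c_+\},$$
have congruent graphs in $V=H\times\mathbb R$.

Put $u=g_{c_0}$, $Z=\Gamma(u)$, $\mathbf e=(0,1)$, and
$$r_\pm=\frac{c_0}{c_\pm},\qquad \mu_\pm=\frac{m(c_0)}{m(c_\pm)},\qquad \lambda_\pm=\frac{\mu_\pm}{r_\pm}=\frac{\rho(c_\pm)}{\rho(c_0)} .$$
Then
$$r_+<1<r_-,\qquad \mu_+\le1,\qquad \lambda_-<1<\lambda_+ .$$

The map $r_\pm D_{\lambda_\pm}:(x,z)\mapsto(r_\pm x,\mu_\pm z)$ carries $Z$ onto $\Gamma(g_{c_\pm})$. Composing it with an isometry back onto $Z$, we get a symmetry $\gamma_\pm$ of $Z$ with linear part
$$r_\pm A_\pm=r_\pm O_\pm D_{\lambda_\pm},\qquad O_\pm\text{ orthogonal}.$$
Let $\Lambda,\Sigma,E,F$ be as in Section 3, and take $\mathbf e_1=\mathbf e,\dots,\mathbf e_k$ from Corollary 4.

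Let $G$ be the group generated by $\gamma_-$ and $\gamma_+$. The linear parts of its elements permute the $2k$ half-lines generated by the vectors $\pm\mathbf e_i$, and they act on $F$ as similarities. Let $G_0$ be the kernel of the action on these half-lines. It is a normal subgroup of finite index in $G$. The linear part of an element of $G_0$ has the form
$$\operatorname{diag}(\alpha_1,\dots,\alpha_k)\oplus rR\quad\text{on }E\oplus F,\tag{6}$$
where $\alpha_i,r>0$ and $R$ is orthogonal.

### Step 1. $G_0$ contains a strict contraction

We first show that
$$\text{if }A_+\text{ preserves the line }\mathbb R\mathbf e,\text{ then }\mu_+<1.\tag{7}$$
In this case $O_+\mathbf e=\pm\mathbf e$. So $\gamma_+(x,z)=(Sx,\pm\mu_+z+b)$, where $b\in\mathbb R$ and $S$ is a similarity of $H$ with ratio $r_+<1$. If $\mu_+=1$, then
$$|u(x)-u(x')|=|u(S^jx)-u(S^jx')|\qquad(x,x'\in H,\ j\ge1).$$
Both $S^jx$ and $S^jx'$ converge to the fixed point of $S$. By continuity $u$ is constant, which is impossible. This proves (7).

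The linear part of $\gamma_+$ multiplies the length of $\mathbf e_1$ by $\mu_+\le1$. It multiplies the length of every vector orthogonal to $\mathbf e_1$ by $r_+<1$. By (7), it either shortens $\mathbf e_1$ or moves it to another line $\mathbb R\mathbf e_i$.

Choose an integer $\ell\ge2$ with $\sigma=\gamma_+^\ell\in G_0$. In the form (6) for $\sigma$, all the $\alpha_i$ are then less than $1$, and $r=r_+^\ell<1$. So $\sigma$ is a strict contraction.

The unique fixed point of $\sigma$ lies in the closed invariant set $Z$. Translating $Z$, and conjugating $G$ accordingly, we may assume that this point is the origin. Then $\sigma$ is linear and $u(0)=0$. All linear parts are unchanged.

### Step 2. Every element of $G_0$ is linear

First we show that $Z+w=Z$ implies $w=0$. If $w\neq0$, the vectors $w_j=\sigma^jw$ are nonzero, tend to $0$, and satisfy $Z+w_j=Z$. Along a subsequence, $w_j/|w_j|$ converges to a unit vector $v$. Along the same subsequence, $\lfloor t/|w_j|\rfloor w_j\to tv$ for every $t\in\mathbb R$. Hence $v\in W(Z)$, although $u$ is reduced.

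Now let $\gamma\in G_0$ and put $\eta=\gamma\sigma\gamma^{-1}\sigma^{-1}$. By (6),
$$\eta(p)=(I_E\oplus Q)p+w$$
for some orthogonal map $Q$ of $F$ and some $w\in V$. If $R$ is the orthogonal part of $\sigma|_F$, then
$$\sigma^j\eta\sigma^{-j}(p)=(I_E\oplus R^jQR^{-j})p+\sigma^jw .$$

By compactness of the orthogonal group, $R^j\to I$ along some sequence $j\to\infty$. Along this sequence the displayed symmetries converge to $I_E\oplus Q$, which is therefore a symmetry of $Z$. Comparing it with $\eta$ gives $Z+w=Z$, so $w=0$.

Thus $\gamma\sigma\gamma^{-1}=\eta\sigma$ fixes the origin. Its only fixed point is $\gamma(0)$, so $\gamma(0)=0$.

### Step 3. $k=1$

Suppose that $k\ge2$. Every line parallel to $\mathbf e_1$ meets $Z$ exactly once. By transitivity, the same holds for lines parallel to any $\mathbf e_i$.

For $i\ge2$ the vector $\mathbf e_i$ lies in $H$. The continuous function $t\mapsto u(t\mathbf e_i)$ is therefore injective. It vanishes at $0$, so $t\mapsto|u(t\mathbf e_i)|$ is strictly increasing on $[0,\infty)$.

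Let $\gamma\in G_0$ have the form (6). By Step 2, it maps the point $\mathbf e_i+u(\mathbf e_i)\mathbf e_1\in Z$ to $\alpha_i\mathbf e_i+\alpha_1u(\mathbf e_i)\mathbf e_1$. Hence
$$u(\alpha_i\mathbf e_i)=\alpha_1u(\mathbf e_i)\qquad(i\ge2).$$
It follows that $\alpha_1,\dots,\alpha_k$ are all greater than $1$, all equal to $1$, or all less than $1$. In particular, an element of $G_0$ whose restriction to $E$ has determinant $1$ is the identity on $E$.

Apply this to the commutator $\pi\gamma\pi^{-1}\gamma^{-1}\in G_0$, where $\pi\in G$ and $\gamma\in G_0$. We find that $\gamma|_E$ commutes with the restriction to $E$ of the linear part of every $\pi\in G$. These linear parts permute the lines $\mathbb R\mathbf e_i$ transitively, so $\alpha_1=\dots=\alpha_k$.

Thus $G_0$ acts on $E$ by scalars. Since $G_0$ has finite index, every restriction $A|_E$ with $A\in\Lambda$ is a scalar multiple of one of finitely many invertible operators. Passing to limits, $T|_E$ is zero or invertible for every $T\in\Sigma$. But Lemma 2 provides a $T\in\Sigma$ whose restriction to $E$ has rank one. This contradicts $k\ge2$.

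### Step 4. Two incompatible growth rates

We now have $E=\mathbb R\mathbf e$ and $F=H$. By (7), $\mu_+<1$, and so $d\ne0$.

The maps $\gamma_\pm^2$ belong to $G_0$. By Step 2, they have the form
$$(x,z)\mapsto(r_\pm^2R_\pm x,\ \mu_\pm^2z),\qquad R_\pm\text{ orthogonal}.$$
Hence the function $\Phi(t)=\max_{|x|\le t}|u(x)|$ satisfies
$$\Phi(r_\pm^2t)=\mu_\pm^2\,\Phi(t)\qquad(t>0).$$

The function $\Phi$ is nondecreasing, and $\Phi(t_0)>0$ for some $t_0>0$. For either choice of sign, we can place $t$ between consecutive numbers of the form $r_\pm^{2j}t_0$ with $j\in\mathbb Z$. This gives
$$\frac{\log\mu_-}{\log r_-}=\lim_{t\to\infty}\frac{\log\Phi(t)}{\log t}=\frac{\log\mu_+}{\log r_+}.\tag{8}$$

Let $s_-<s_0<s_+$ be the logarithms of $c_-,c_0,c_+$, and put
$$\psi(s)=\log m(e^s)=\tfrac12\log\big(1+|d|^2e^{2s}\big).$$
Then (8) says that
$$\frac{\psi(s_0)-\psi(s_-)}{s_0-s_-}=\frac{\psi(s_+)-\psi(s_0)}{s_+-s_0}.$$
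But $\psi$ is strictly convex, because $d\neq0$. This contradiction proves Theorem A. ∎

## 5. Proof of Theorem B

The implication 1 ⇒ 2 is trivial.

**3 ⇒ 1.** Affine functions are vertically rigid, and an additive constant does not affect vertical rigidity. So let $f=g+\langle d,w\rangle$ with $g(x,y)=e^{\kappa x}s(e^{x\Omega}y)$. Since
$$g(x+t,e^{-t\Omega}y)=e^{\kappa t}g(x,y),$$
all positive multiples of $g$ have congruent graphs. By Lemma 1(b), $\Gamma(cf)$ is congruent to $\Gamma(\rho(c)g)\times\mathbb R^q$. Hence $f$ is vertically rigid.

**2 ⇒ 3.** Suppose that $f$ is not affine and that the graphs $\Gamma(cf)$, $c\in C$, are mutually congruent, where $C$ is uncountable. Write $f$ as in (1), with $g$ reduced and $H\ne\{0\}$. By Lemma 1, the sets
$$Z_c=\Gamma(\rho(c)g),\qquad c\in C,$$
are mutually congruent. Fix one of them. For each $c\in C$, choose an isometry $\varphi_c$ carrying $Z_c$ onto that fixed set, and let $U_c$ be its linear part.

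*The vertical direction can be kept fixed.* Let $C'$ be $C$ with its least and greatest elements removed, if they exist. Take distinct $b,c\in C'$. The map
$$\varphi_c^{-1}\varphi_bD_{\rho(b)/\rho(c)}$$
is a symmetry of $Z_c$. An element of $C$ on the other side of $c$ from $b$ gives a second such symmetry, whose stretch factor lies on the other side of $1$. By Corollary 4, $U_c^{-1}U_b\mathbf e$ is parallel or orthogonal to $\mathbf e$.

Thus the unit vectors $U_c\mathbf e$, $c\in C'$, are pairwise parallel or orthogonal. They therefore take only finitely many values, and $U_c\mathbf e$ is constant on an uncountable set $C''\subset C'$.

For $b,c\in C''$, the isometry $\varphi_c^{-1}\varphi_b$ has the form $(x,z)\mapsto(Sx,z+\beta)$, where $S$ is an isometry of $H$ and $\beta\in\mathbb R$. It maps $Z_b$ onto $Z_c$, so
$$g\circ S=\frac{\rho(b)}{\rho(c)}\,g+\frac{\beta}{\rho(c)}.\tag{9}$$

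*A one-parameter group.* Let $\mathrm{Aff}_+(\mathbb R)$ be the group of increasing affine maps of $\mathbb R$, and put
$$\mathcal G=\{(S,\alpha)\in\mathrm{Isom}(H)\times\mathrm{Aff}_+(\mathbb R):\ g\circ S=\alpha\circ g\}.$$
Since $g$ is continuous, $\mathcal G$ is a closed subgroup. It is therefore a Lie group with at most countably many components.

The slope of $\alpha$ defines a smooth homomorphism $\mathcal G\to(0,\infty)$. Its image is uncountable, by (9) and the injectivity of $\rho$. So it is nontrivial on the identity component, and its differential is nonzero. Hence $\mathcal G$ contains a one-parameter subgroup $(S_t,\alpha_t)$ in which $\alpha_t$ has slope $e^t$. Necessarily $\alpha_t(z)=a+e^t(z-a)$ for some $a\in\mathbb R$. Thus
$$g(S_th)-a=e^t\big(g(h)-a\big)\qquad(h\in H,\ t\in\mathbb R).\tag{10}$$

*The normal form.* The group $S_t$ is the flow of a vector field $h\mapsto Bh+v$ with $B$ skew-symmetric. Since $H=\ker B\oplus\operatorname{im}B$, we can move the origin of $H$ so that $Bv=0$. Then
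$$S_th=e^{tB}h+tv .$$
If $v=0$, all orbits are bounded, and (10) forces $g\equiv a$. This is impossible, so $v\neq0$.

Put $\kappa=1/|v|$ and write $h=x\kappa v+y$, with $x\in\mathbb R$ and $y\in v^\perp\subset H$. Then $S_{-\kappa x}h=e^{-\kappa xB}y$, and (10) gives
$$g(h)=a+e^{\kappa x}s(e^{x\Omega}y),\qquad\text{where}\quad \Omega=-\kappa B|_{v^\perp},\quad s=(g-a)|_{v^\perp}.$$
Together with (1), this is the required form. ∎
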